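\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\dt}{{\bullet}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\sX}{{\mathfrak X}}
\newcommand{\sR}{{\mathfrak R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bun}{\mathfrak{Bun}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{ex}[subsection]{Example}

\begin{document}
\title[The motive of the moduli space]
{The motive of the moduli space of stable $G$-bundles in all degrees}
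\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected reductive group $G$, we describe the weight graded motive of the moduli space of stable $G$-bundles in every cohomological degree, uniformly over the moduli of curves. This proves a conjecture of Arapura and Dhillon. We also prove its counterpart for Voevodsky motives, find the sharp bound on the weights, and study the action of the Torelli group.
\end{abstract}

\maketitle

Let $G$ be a split connected reductive group and $C$ a smooth projective curve of genus $g\ge2$. Fix a degree $d\in\pi_1(G)$, and write $\Bun^s_G$ for the moduli space of stable $G$-bundles of this degree on $C$. Arapura and Dhillon \cite[theorem 4.8]{AD} lifted the Atiyah-Bott description of the stack of all $G$-bundles to Andr\'e motives over the moduli of curves. Their theorem gives the motive $h^i(\Bun^s_G)$ when $i$ is less than twice the codimension of the nonstable locus. For the other values of $i$, they conjectured \cite[5.12]{AD} that the variation of Hodge structure $Gr^WH^i(\Bun^s_G)$ still belongs to the Tannakian category generated by $H^1(C)$.

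In this paper we remove the bound on $i$. The main theorem (theorem \ref{thm:main}) expresses each weight graded piece of each $h^i(\Bun^s_G)$ through the cohomology of a finite complex of representations of $GSp_{2g}$ which does not depend on $C$. The complex is built from quotients of the Atiyah-Bott algebras of Levi subgroups and the restriction maps between them. The conjecture follows for all $G$, $d$, $g$ and $i$, as does its analogue for the projective moduli space of semistable bundles (corollary \ref{cor:conj}). The method also works for Voevodsky motives, and shows that the motives of both spaces are generated by $C$ (theorem \ref{thm:voev}). In section \ref{weights} we show that the passage to $Gr^W$ is needed. The weights of $H^i(\Bun^s_G)$ lie in $[i,i+r]$ for an explicit integer $r$, equal to $\gcd(n,d)-1$ for $GL_n$, and this bound is sharp for every $G$, $d$ and $g$. The Torelli group always acts unipotently, and it acts nontrivially when $d=0$, $g\ge3$ and $G$ is not a torus.

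Much of the later work concerns the stacks. Hoskins and Pepin Lehalleur \cite{HPL} computed the Voevodsky motive of the stack of vector bundles, and Liu and Schaffhauser \cite{LS} the Hodge numbers of the stack of semistable $G$-bundles. For the moduli spaces, the motive is understood for vector bundles of coprime rank and degree \cite{dB1} and in rank two \cite{dB2}. Cappell, Lee and Miller \cite{CLM} found the nontrivial Torelli action for $SL_2$. The closest general results are on intersection cohomology. They are due to Mozgovoy and Reineke \cite{MR} for $GL_n$, and to Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} for all $G$. The Levi subgroups in our complex are the ones in \cite{BDIKP}.

The difficulty is that the strata of the moduli space defined by automorphism groups involve covers of $C$ and torsion points of its Jacobian, whose cohomology is not generated by $H^1(C)$. We avoid them by means of an abelianization theorem (theorem \ref{thm:abel}), in which only fixed points of tori appear. Comparing a quotient with the action of a maximal torus goes back to Ellingsrud and Str\o mme \cite{ES} and Martin \cite{Ma}, in the absence of strictly semistable points. Our use of chains of tori is modelled on Quillen's use of chains of $p$-subgroups \cite{Qu}.

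\section{Motives}

Throughout, $\kappa$ is a subfield of $\C$, and cohomology and motives have rational coefficients. Varieties may be reducible. The curve $C$ is geometrically connected over $\kappa$, and need not have a rational point. In particular, it can be the generic curve.

\subsection{Voevodsky motives}
We use the categories $DM$ of rational motives and their six operations \cite{CD}, extended to Artin stacks locally of finite type as in \cite[section 2]{RS} and \cite[appendix A]{Kh}. For a stack $a:\sX\to Spec\,\kappa$, put
$$\omega_\sX=a^!\Q,\qquad M(\sX)=a_!\omega_\sX,\qquad R(\sX)=a_!\Q.$$
These correspond to homology and to cohomology with compact support. The cone of $M(\sX')\to M(\sX)$ is written $M(\sX,\sX')$. If $Y$ is projective and $Y'$ is closed, then $M^c(Y\setminus Y')=M(Y,Y')$. Isomorphisms can be detected over $\bar\kappa$. We need the following standard properties.
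\begin{enumerate}
\item[(M1)] $M$ takes products to tensor products and satisfies \v{C}ech descent for smooth surjections. It takes torsors under vector bundle stacks, and gerbes with finite band, to isomorphisms. It takes the quotient by a finite group to the invariant summand.
\item[(M2)] An open substack $U$ gives a triangle $R(U)\to R(\sX)\to R(\sX\setminus U)$, and $R$ takes increasing open unions to colimits. If $\sX$ is smooth of dimension $n$, then $M(\sX)=R(\sX)(n)[2n]$.
\item[(M3)] For a quotient stack of finite type, $Hom(\Q(n)[2n],\omega_\sX)$ is the equivariant Chow group $CH_n(\sX)$.
\end{enumerate}

Let $\T_G$ be the variety of maximal tori of a connected reductive group $G$.

\begin{lemma}\label{lemma:descent}
\begin{enumerate}
\item[]
\item[(i)] $M(\T_G)=\Q$. Hence a fibration with fibre $\T_G$, locally trivial in the smooth topology, induces an isomorphism on $M$.
\item[(ii)] Let $f_\dt:V_\dt\to V$ be an augmented semisimplicial variety with finitely many nonempty terms, all finite over $V$. If the geometric fibres are contractible, then $M(V_\dt)\cong M(V)$.
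\end{enumerate}
\end{lemma}

\begin{proof}
Over $\bar\kappa$, $M(\T_G)$ is the part of $M(G/T)\cong M(G/B)$ invariant under the Weyl group. So it is a sum of motives $\Q(n)[2n]$, and it has the homology of a point. This gives (i). In (ii), the map $\Q_V\to Tot(f_{\dt*}\Q)$ is an isomorphism at each geometric point by proper base change, and is therefore an isomorphism. Push it forward to $Spec\,\kappa$ and dualize.
\end{proof}

Let $\langle C\rangle$ be the thick subcategory of $DM(\kappa)$ generated by the $M(C^n)(m)$ for $n\ge0$ and $m\in\Z$. Let $\D_C$ be the localizing subcategory with the same generators. Both are closed under tensor products, and $\langle C\rangle$ is closed under duals. A compact motive in $\D_C$ lies in $\langle C\rangle$ \cite[lemma 2.2]{Ne}.

\subsection{Andr\'e motives}
The cohomology groups of varieties and pairs lift to Nori motives $h^i$ and $h^i_c$. So do cup products, Poincar\'e duality and the spectral sequence of a semisimplicial variety. Nori motives form a Tannakian category with a faithful exact Betti realization. They have a weight filtration, and the pure objects are Andr\'e's motives; see \cite{Ar} and \cite[chapters 9, 10]{HMS}. Equivariant cohomology is included by using finite dimensional approximations to the Borel construction.

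Let $\pi$ be the universal curve over the moduli stack $\M_g$. By the Tannakian formalism, a representation $V$ of $GSp_{2g}$ gives an Andr\'e motive $V(C)$. The standard representation goes to $h^1(C)$ and the multiplier $\nu$ goes to $\Q(-1)$. In the same way $V$ gives a variation of Hodge structure $V(R^1\pi_*\Q)$ on $\M_g$, which lies in the Tannakian category generated by $R^1\pi_*\Q$.

\section{The Motive of a Stable Quotient}

In this section $G$ is any split connected reductive group, with split maximal torus $T$, normalizer $N$ and Weyl group $W=N/T$. Let $X$ be a smooth $G$-variety with a good quotient $X\to Y$. Let $X'\subset X$ be the closed set of points with infinite stabilizer in $T$. Let $Y'\subset Y$ be the image of the set of points with infinite stabilizer in $G$. It is closed, and $Y\setminus Y'$ parameterizes the closed orbits with finite stabilizer.

\begin{thm}\label{thm:abel}
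The natural map $M([X/N],[X'/N])\to M(Y,Y')$ is an isomorphism. In particular, $H^*(Y,Y')\cong H^*_N(X,X')$.
\end{thm}

We may assume that $\kappa$ is algebraically closed. The case of one orbit rests on the next lemma.

\begin{lemma}\label{lemma:tori}
Let $H\subset G$ be a reductive subgroup of positive dimension, possibly disconnected. Let $\T'\subset\T_G$ be the closed set of maximal tori which meet $H$ in an infinite group. Then $M(\T')=\Q$.
\end{lemma}

\begin{proof}
The action of $T$ on $G/H$ has finitely many stabilizers. Let $\Sigma$ be the set of nontrivial tori which occur as their identity components. It is stable under $W$. Call a torus in $G$ \emph{special} if it is conjugate to a member of $\Sigma$. Subtori of $T$ which are conjugate under $G$ are conjugate under $W$, so any torus contains only finitely many special tori. If $T'\in\T'$, then $(T'\cap H)^0$ is special. In particular, a maximal torus $A$ of $H$ is special.

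Let $\mathcal S_p$ be the set of chains $S_0\subsetneq\dots\subsetneq S_p$ of special tori in $H$. Each chain is $H$-conjugate to a chain in $A$. So there are finitely many $H$-orbits, and we regard $\mathcal S_p$ as the disjoint union of these homogeneous varieties. Let $\mathcal U_p$ (respectively $\mathcal V_p$) be the set of pairs consisting of such a chain and a maximal torus of $G$ (respectively of $H$) containing it. As varieties,
\begin{align*}
\mathcal U_p&=\Big(\coprod_{S_\dt\text{ in }\Sigma}\{\gamma T\in G/T\mid \gamma S_p\gamma^{-1}\subset H\}\Big)\Big/W,\\
\mathcal V_p&=H\times^{N_H(A)}\{\text{chains in }A\}.
\end{align*}
The projections give a diagram
$$\T'\longleftarrow\mathcal U_\dt\longrightarrow\mathcal S_\dt\longleftarrow\mathcal V_\dt\longrightarrow\T_{H^0}.$$

We check that the second arrow is a morphism. For a torus $S$, the orbits of $Z_G(S)$ on $(G/H)^S$ are open, because $\fg^S$ maps onto the $S$-invariant part of each tangent space. Thus $\{\gamma\mid\gamma S_p\gamma^{-1}\subset H\}$ is a finite disjoint union of open double cosets $H\gamma Z_G(S_p)$. On each of them the arrow is the morphism $h\gamma z\mapsto h\cdot(\gamma S_\dt\gamma^{-1})$.

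The two outer arrows are finite. Their fibres are order complexes of posets with a largest element, namely $(T'\cap H)^0$ on the left and the given maximal torus of $H$ on the right. The two inner arrows are $H$-equivariant maps to unions of homogeneous spaces, so they are locally trivial. Their fibres over $S_\dt$ are the varieties of maximal tori of $Z_G(S_p)$ and of $Z_H(S_p)^0$. By lemma \ref{lemma:descent}, all four arrows induce isomorphisms on $M$, and $M(\T_{H^0})=\Q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:abel}]
Suppose first that $X=G/H$ with $H$ reductive, so that $Y$ is a point. The pair $([X/N],[X'/N])$ is isomorphic to $([\T_G/H],[\T'/H])$. If $H$ is finite, then $\T'$ and $Y'$ are empty and both sides are $\Q$. If $H$ is infinite, then $Y'=Y$. Moreover $M(\T_G,\T')=0$ by lemma \ref{lemma:tori}, so the left side vanishes by descent.

In general, we prove a statement which is local on $Y$. For a stack $f:\sX\to Y$, put $M_Y(\sX)=f_!\omega_\sX\in DM(Y)$. Let $\mathcal C_X$ be the cone of
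$$M_Y([X/N],[X'/N])\to M_Y(Y,Y').$$
If $a$ is the structure map of $Y$, then $a_!\mathcal C_X$ is the cone of the map in the theorem. For a smooth morphism $u:U\to Y$, base change gives $u^!\mathcal C_X=\mathcal C_{X\times_YU}$. We claim that $\mathcal C_X=0$.

By Luna's slice theorem \cite{Lu1}, $X\to Y$ is, \'etale locally at a point of $Y$, isomorphic to $G\times^HV\to V/\!/H$. Here $H$ is the stabilizer of a point of the closed orbit and $V$ is the normal representation. So it suffices to treat $X=G\times^HV$, and we do this by noetherian induction on $H$. After splitting off the affine space $V^H$, we can assume that $V^H=0$. The closed orbits other than the zero section then have stabilizers conjugate to proper subgroups of $H$. By the slice theorem and induction, $\mathcal C_X$ vanishes outside the origin of $Y$. It is therefore enough to show that $a_!\mathcal C_X=0$.

Scalar multiplication on $V$ is a $G$-equivariant $\mathbb A^1$-homotopy which contracts $X$ to $G/H$ and $Y$ to the origin. Since it is equivariant, it preserves $X'$ and $Y'$. Hence $a_!\mathcal C_X\cong\mathcal C_{G/H}$, which we have shown to be zero.
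\end{proof}

\section{Levi Subgroups}

Now fix $G$, $T$ and $d\in\pi_1(G)$. Let $\bun_G$ be the stack of $G$-bundles of degree $d$ on $C$. Other degrees will be shown by a superscript. By a Levi subgroup we mean the centralizer $L$ of a subtorus of $T$. Its connected centre is $A_L$ and its Weyl group is $W_L$.

We recall some results of Ramanathan \cite{Ra1,Ra2}. The semistable locus $\bun^{ss}_G$ is nonempty, smooth, connected and of finite type, and it has a projective good moduli space $\Bun^{ss}_G$. The stable bundles are the closed points $E$ of $\bun^{ss}_G$ for which $\Aut(E)/A_G$ is finite. They give an open subset $\Bun^s_G$ with finite quotient singularities. A bundle $E$ is semistable if and only if $\ad(E)$ is. In that case, so is the vector bundle attached to any representation on which $A_G$ acts by scalars \cite{RR}.

\subsection{Admissible subgroups}
The \emph{slope} of $e\in\pi_1(L)$ is the element of $X_*(A_L)\otimes\Q$ obtained by averaging a lift of $e$ to $X_*(T)$ over $W_L$. Following \cite{BDIKP}, call $L$ \emph{admissible} if $d$ is the image of some $d_L\in\pi_1(L)$ whose slope is central in $G$. Two such elements have the same slope, so they differ by torsion. The kernel of $\pi_1(L)\to\pi_1(G)$ is torsion free, so $d_L$ is unique. For admissible $L$, the symbols $\bun_L$ and $\Bun_L$ refer to the degree $d_L$.

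Choose simple roots $\alpha_i$. Lift $d$ to $X_*(T)$, and write the projection of the lift to the span of the coroots as $\sum c_i\alpha_i^\vee$. The $c_i$ are well defined in $\Q/\Z$. Put
$$r=\#\{i\mid c_i\in\Z\}.$$
Thus $r$ is the semisimple rank when $d=0$, and $r=\gcd(n,d)-1$ for $GL_n$. Let $L_\circ$ be the standard Levi subgroup whose simple roots are the $\alpha_i$ with $c_i\notin\Z$. Put
$$W_\circ=N_G(L_\circ)/L_\circ,\qquad A=(A_{L_\circ}\cap[G,G])^0,\qquad\fa=X_*(A)\otimes\Q.$$
Then $\dim\fa=r$. The roots cut out a hyperplane arrangement in $\fa$, whose flats $\fa_L$ correspond to the Levi subgroups $L\supseteq L_\circ$.

\begin{lemma}\label{lemma:levi}
\begin{enumerate}
\item[]
\item[(i)] $L$ is admissible if and only if it contains a $W$-conjugate of $L_\circ$. Any two such conjugates in $L$ are conjugate under $W_L$.
\item[(ii)] $W_\circ$ acts on $\fa$ as a reflection group, with the above arrangement as its set of mirrors. The pointwise stabilizer of $\fa_L$ is $W_\circ^L=N_L(L_\circ)/L_\circ$.
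\end{enumerate}
\end{lemma}

\begin{proof}
The standard Levi subgroup with simple roots $\{\alpha_i\}_{i\in I}$ is admissible exactly when some lift of $d$ has $c_i=0$ for all $i\notin I$. This says that it contains $L_\circ$. The first assertion of (i) follows, since admissibility is preserved by $W$. By the uniqueness of $d_L$, a Levi subgroup of $L$ is admissible for $(G,d)$ if and only if it is admissible for $(L,d_L)$. So the second assertion follows from the first, applied to $(L,d_L)$.

The chambers in $\fa$ correspond to the parabolic subgroups with Levi factor $L_\circ$. Each is conjugate to a standard parabolic subgroup whose Levi factor is admissible of the same semisimple rank, and hence equal to $L_\circ$. So $W_\circ$ acts transitively on the chambers. It acts freely because a parabolic subgroup is its own normalizer. If $\fa_L$ is a hyperplane, the same argument in $L$ gives an element of $W_\circ$ which fixes $\fa_L$ pointwise and exchanges its two sides. These reflections generate a subgroup which is transitive on the chambers, so they generate $W_\circ$. There are no other mirrors, since the action on chambers is free. The last assertion holds because $L$ is the centralizer of $\fa_L$.
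\end{proof}

\subsection{The universal bundle}
Let $X\to C\times\bun^{ss}_G$ be the total space of the universal bundle. Its points are pairs $(E,e)$ with $e\in E$. For admissible $L$, define $X_L\to C\times\bun^{ss}_L$ in the same way. For the other $L$, put $X_L=\emptyset$.

\begin{prop}\label{prop:fixed}
$X$ is a smooth $G$-variety with good quotient $C\times\Bun^{ss}_G$. If $S\subset T$ is a subtorus with centralizer $L$, then extension of the structure group identifies $X_L$ with the fixed locus $X^S$.
\end{prop}

\begin{proof}
We can work over $\bar\kappa$. Let $e\in E$ lie over $x\in C$. Since $\ad(E)$ is semistable of degree $0$, we have $H^0(\ad(E)(-x))=0$. So the group of automorphisms of $E$ which fix $e$ is finite. Such an automorphism gives a map from $C$ to the affine variety $G/\!/G$, which must be constant. The automorphism is therefore unipotent in every fibre. As it has finite order, it is trivial. Thus $X$ is an algebraic space. It is cohomologically affine over $C\times\Bun^{ss}_G$, and hence affine over it by Serre's criterion \cite[3.3]{Al}. This proves the first statement. The stabilizer of $(E,e)$ in $G$ is $\Aut(E)$.

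Let $F$ be an $L$-bundle and $E$ its extension to $G$. Decompose $\ad(E)$ by the weights $\chi$ of $A_L$ on $\fg$. The summand of weight $0$ is $\ad(F)$, and the slope of the summand of weight $\chi$ is the value of $\chi$ on the slope of $F$. Hence $E$ is semistable if and only if $F$ is semistable and its slope is central in $G$. We obtain a map $X_L\to X^S$.

Conversely, suppose that $(E,e)\in X^S$, so that $S$ acts on $E$ by automorphisms. Each $e'\in E$ gives a homomorphism $\rho_{e'}:S\to G$ by $se'=e'\rho_{e'}(s)$, and $\rho_e$ is the inclusion. All the $\rho_{e'}$ are conjugate, by the rigidity of tori. Therefore $\{e'\mid\rho_{e'}=\rho_e\}$ is a reduction of $E$ to $L$ which contains $e$. This is inverse to $X_L\to X^S$ on points. Since $X^S$ is smooth and $X_L$ is irreducible or empty, the map is an isomorphism.
\end{proof}

\section{Motive of the Semistable Stack}

For $GL_n$, the statement about $\bun_G$ in the next proposition is contained in \cite{HPL}. The idea of studying $\bun_G$ through reductions to a Borel subgroup goes back to Harder \cite{Ha}.

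\begin{prop}\label{prop:stack}
$M(\bun_G)$ and $M(\bun^{ss}_G)$ lie in $\D_C$.
\end{prop}

\begin{proof}
For $G=\mathbb G_m$, we can twist by a power of the canonical bundle and assume that $d$ is large. Then $\Sym^dC\to\bun_G$ is the complement of the zero section in a vector bundle. The terms of its \v{C}ech nerve are towers of such complements over $\Sym^dC$, so their motives lie in $\D_C$. This proves the proposition for tori.

If $P$ is a parabolic subgroup with Levi quotient $L$, then a central filtration of its unipotent radical presents $\bun^e_P\to\bun^e_L$ as a tower of torsors under vector bundle stacks. So this map is an isomorphism on $M$, and it remains so over any open substack of $\bun_L^e$. In particular, $M(\bun_B^e)\in\D_C$ for a Borel subgroup $B$ and every $e$.

Suppose that $[G,G]$ is simply connected. Choose $e$ so that the geometric generic point of $\bun_G$ has a reduction to $B$ of degree $e$. Let $f:\sX\to\bun_G$ be Drinfeld's compactification of $\bun_B^e\to\bun_G$ \cite[1.2]{BG}. It is closed in a product of relative Quot schemes, and so is projective over quasicompact open substacks. It is stratified by stacks $\bun_B^{e'}\times\prod\Sym^{n_i}C$, and for each $n$ the finitely many strata with $\sum n_i\le n$ form an open substack. By (M2), $R(\sX)\in\D_C$.

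Over a nonempty quasicompact open $U\subset\bun_G$, the map $f$ is projective and surjective. Cutting down by a relatively ample class gives a Chow class on $f^{-1}U$ which pushes forward to $[U]$. Restriction of Chow groups to open substacks is surjective, so we can extend this class step by step over an exhaustion of $\bun_G$. By (M3), we obtain a map $\Q\to f^!\Q$ whose adjoint $f_*\Q\to\Q$ splits the unit $\Q\to f_*\Q$. Hence $R(\bun_G)$ is a summand of $R(\sX)$, and $M(\bun_G)\in\D_C$.

In general, choose a central extension $\tilde G$ of $G$ by a split torus $Z$ with $[\tilde G,\tilde G]$ simply connected, and lift $d$. Then $\bun_{\tilde G}\to\bun_G$ is a torsor under $\bun_Z^0$, so $M(\bun_G)\in\D_C$ by descent.

Finally, $\bun_G\setminus\bun^{ss}_G$ is exhausted by open unions of finitely many Harder-Narasimhan strata. Each stratum is the preimage in some $\bun_P^e$ of the semistable locus in $\bun_L^e$, with $L\ne G$ \cite{Sc}. By (M2) and induction on the semisimple rank, $M(\bun^{ss}_G)\in\D_C$.
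\end{proof}

\subsection{The Atiyah-Bott algebras}
Let $L$ be admissible and put $\ft=X_*(T)\otimes\Q$. The ring $H^*(BL)=\Q[\ft]^{W_L}$ is polynomial on generators $P_i$ of degrees $n_i$. The universal bundle $\E$ has characteristic classes $P_i(\E)\in H^*(C)\otimes H^*(\bun_L)$. Atiyah and Bott proved the following \cite[sections 2, 10]{AB}; see also \cite[sections 2, 3]{LS}. The ring $H^*(\bun_L)$ is the free graded commutative algebra $\mathcal A_L$ on the K\"unneth components of positive degree of the $P_i(\E)$. The restriction $\mathcal A_L\to H^*(\bun^{ss}_L)$ is surjective. The Betti numbers of $\bun^{ss}_L$ depend on $C$ only through $g$.

We make $\mathcal A_L$ a representation of $GSp_{2g}$ by identifying its generators with the part of positive degree of $\bigoplus_i\nu^{n_i}\otimes H^*(C)^\vee$. A scalar acts in degree $j$ by its $j$th power.

The torus $A_G$ acts trivially on $X$, and a bar will denote the quotient by it. Then $[X_L/\bar L]=C\times\sR_L$, where $\sR_L$ is the rigidification of $\bun^{ss}_L$ along $A_G$. Define
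$$B_L=H^*(\sR_L).$$
If $G$ is semisimple, this is $H^*(\bun^{ss}_L)$. In general, let $G^{ab}=G/[G,G]$. The isogeny $L\to\bar L\times G^{ab}$ gives
\begin{equation}\label{eq:rigid}
M(C\times\bun^{ss}_L)\cong M(C\times\sR_L)\otimes M(BG^{ab}),
\end{equation}
and a similar formula over each point $x\in C(\C)$. So $B_L$ is the quotient of $H^*(\bun^{ss}_L)$ by the ideal generated by the classes $\chi(\E)|_x$, where $\chi$ runs over the characters of $G$.

\begin{prop}\label{prop:B}
The kernel of $\mathcal A_L\to B_L$ is a $GSp_{2g}$-subrepresentation which does not depend on $C$, and $h^j(\sR_L)\cong B_L^j(C)$. In particular, $h^j(\sR_L)$ is pure of weight $j$. The restriction maps between the $B_L$, and the maps induced by $W$, are $GSp_{2g}$-equivariant.
\end{prop}

\begin{proof}
Let $C_s$ vary in a family over a small ball. Fix $j$, and let $I_s$ be the kernel in degree $j$. The stacks $\sR_L$ form a smooth family, on which the classes in $\mathcal A_L$ are defined. Choose cycles which form a basis of the $j$th homology of the fibre at $s$. They are compact, so they can be moved into the nearby fibres. Hence $I_{s'}\subset I_s$ for $s'$ near $s$, and equality holds because the dimensions agree.

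The kernels thus form a local system on $\M_g$. So the kernel is stable under $Sp_{2g}(\Z)$ and under scalars, which together generate a Zariski dense subgroup of $GSp_{2g}$. The maps in the last sentence are horizontal and preserve degrees, so they are equivariant for the same reason. As in \cite[section 4]{AD}, the K\"unneth components define a morphism of motives from $\mathcal A_L^j(C)$ to $h^j(\bun^{ss}_L)$, and hence to its quotient $h^j(\sR_L)$. Its image and kernel can be read off from the Betti realization.
\end{proof}

\section{Motive of the Moduli Space}

Define a complex of graded representations of $GSp_{2g}$ by
\begin{equation}\label{eq:K}
K^p=\Big(\bigoplus_{G=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_p\supseteq L_\circ}B_{L_p}\Big)^{W_\circ},
\end{equation}
$$(\delta y)(L_1,\dots,L_{p+1})=\sum_{k=1}^{p+1}(-1)^{k+1}\,y(L_1,\dots,\widehat{L_k},\dots,L_{p+1})\big|_{L_{p+1}}.$$
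The sum in \eqref{eq:K} is over chains of Levi subgroups. We have $K^0=B_G$, and $K^p=0$ for $p>r$. Write $K_j^\dt$ for the part of degree $j$. It depends only on $G$, $d$ and $g$.

As in \cite{AD}, the cohomology groups of the moduli spaces form variations of mixed Hodge structure on $\M_g$. The underlying local systems come from the description of these spaces by representations in a compact form of $G$ \cite{Ra1}.

\begin{thm}\label{thm:main}
Let $n=\dim\Bun^s_G$. For all $i$, $j$ and $p$, there are natural isomorphisms of Andr\'e motives
\begin{align*}
Gr^W_j\,h_c^{j+p}(\Bun^s_G)&\cong H^p(K^\dt_j)(C),\\
Gr^W_{i+p}\,h^i(\Bun^s_G)&\cong H^p(K^\dt_{2n-i-p})(C)^\vee(-n).
\end{align*}
The same formulas, with $R^1\pi_*\Q$ in place of $C$ on the right, hold for the variations of Hodge structure on $\M_g$.
\end{thm}

\begin{proof}
Apply theorem \ref{thm:abel} to the action of $\bar G$ on $X$. By proposition \ref{prop:fixed}, we have $X'=\bigcup_{L\ne G}X_L$ and
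\begin{equation}\label{eq:abel}
M([X/\bar N],[X'/\bar N])\cong M(C)\otimes M^c(\Bun^s_G).
\end{equation}
Let $V_p=\coprod X_{L_p}$, where the union is over all chains $G\supsetneq L_1\supsetneq\dots\supsetneq L_p$, so that $V_0=X$. Given $z\in X'$, there is a smallest $L$ with $z\in X_L$, namely the centralizer of the identity component of the stabilizer of $z$ in $T$. So lemma \ref{lemma:descent}(ii) applies to $V_{\dt+1}\to X'$. By descent, the left side of \eqref{eq:abel} has a finite filtration with graded pieces $M([V_p/\bar N])[p]$.

The stabilizer in $N$ of a chain contains $N_{L_p}(T)$ as a normal subgroup of finite index. By lemma \ref{lemma:descent}(i), the quotient of $X_L$ by $\overline{N_L(T)}$ has the same motive as $[X_L/\bar L]=C\times\sR_L$. Therefore
\begin{equation}\label{eq:pieces}
M([V_p/\bar N])\cong M(C)\otimes\Big(\bigoplus M(\sR_{L_p})\Big)^W,
\end{equation}
where the sum is over the chains with $L_p$ admissible. By lemma \ref{lemma:levi}(i), each such chain is conjugate to one lying over $L_\circ$. If $w\in W$ carries one chain over $L_\circ$ to another, the same lemma lets us multiply $w$ by an element of $W_{L_p}$ so that it normalizes $L_\circ$. The group $W_{L_p}$ fixes the chain and acts trivially on its summand. Hence we can restrict the sum to chains over $L_\circ$ and replace $W$ by $W_\circ$.

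In cohomology, the filtration gives the spectral sequence of the augmented semisimplicial object $[V_\dt/\bar N]$. This is a spectral sequence of Nori motives and of $h^*(C)$-modules. By proposition \ref{prop:B}, it has the form
\begin{equation}\label{eq:ss}
E_1^{p,*}=h^*(C)\otimes K^p(C)\ \Rightarrow\ h^*(C)\otimes h_c^*(\Bun^s_G),
\end{equation}
with first differential induced by $\delta$. The term $E_1^{pq}$ is pure of weight $q$. So the sequence degenerates at $E_2$, and $E_2^{pq}$ is the piece of weight $q$ of the abutment in degree $p+q$. We obtain isomorphisms of graded $h^*(C)$-modules
$$h^*(C)\otimes H^p(K^\dt)(C)\cong h^*(C)\otimes\bigoplus_jGr_j^Wh_c^{j+p}(\Bun^s_G).$$
Dividing by the ideal $h^{>0}(C)$ gives the first formula. The second follows by Poincar\'e duality, since $\Bun^s_G$ has finite quotient singularities.

Now take the generic curve with a level $3$ structure. Only finitely many varieties enter the argument in a given range of degrees. They spread out, with the action of $Sp_{2g}(\Z/3)$, over a dense open set on which they are topologically locally trivial. There \eqref{eq:ss} is a spectral sequence of variations, and we get the isomorphisms over a dense open substack of $\M_g$. They extend to $\M_g$, because restriction of variations to such a substack is fully faithful.
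\end{proof}

The projective moduli space is reduced to this case by a stratification.

\begin{lemma}\label{lemma:strata}
$\Bun^{ss}_G$ has a stratification by locally closed subsets $Y_L$, indexed by the conjugacy classes of admissible $L$, with finite bijective morphisms $\Bun^s_L/(N_G(L)/L)\to Y_L$.
\end{lemma}

\begin{proof}
Let $Y_L$ be the set of closed points $E$ of $\bun^{ss}_G$ such that a maximal torus of $\Aut(E)$ is conjugate to $A_L$. By proposition \ref{prop:fixed}, these sets cover $\Bun^{ss}_G$. Luna proved that for a torus $S$ with centralizer $L$, the map $X^S/\!/L\to X/\!/G$ is finite, and that a point of $X^S$ has a closed $G$-orbit if and only if it has a closed $L$-orbit \cite{Lu2}. So $\Bun^{ss}_L\to\Bun^{ss}_G$ is finite. The set $Y_L$ is its image minus the images for which the connected centre has larger dimension, and is therefore locally closed.

The stabilizer in $L$ of $(E,e)\in X_L$ is the centralizer of $A_L$ in $\Aut(E)$. For a closed orbit, this is finite modulo $A_L$ exactly when $A_L$ is a maximal torus. So the preimage of $Y_L$ is $\Bun^s_L$. If $A_L$ is a maximal torus in the stabilizers of both $z$ and $\gamma z$, then the conjugacy of maximal tori allows us to choose $\gamma\in N_G(L)$. This identifies the fibres.
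\end{proof}

\begin{cor}\label{cor:conj}
For every $i$, the variations $Gr^WH^i(\Bun^s_G)$ and $Gr^WH^i(\Bun^{ss}_G)$ belong to the Tannakian category generated by $R^1\pi_*\Q$, and the Torelli group acts trivially on them. The corresponding Andr\'e motives belong to the Tannakian category generated by $h^1(C)$.
\end{cor}

\begin{proof}
For $\Bun^s_G$ this is contained in theorem \ref{thm:main}. By lemma \ref{lemma:strata}, $Gr^Wh^i(\Bun^{ss}_G)$ is a subquotient of $\bigoplus_LGr^Wh^i_c(\Bun^s_L)$, and the same holds for the variations. Apply the theorem to each $L$.
\end{proof}

This proves the conjecture of Arapura and Dhillon. Connectedness of $G$ is necessary: for $G=\Z/2$, the monodromy on $H^0$ is finite and nontrivial.

\begin{thm}\label{thm:voev}
The Voevodsky motives $M^c(\Bun^s_G)$, $M(\Bun^s_G)$ and $M(\Bun^{ss}_G)$ lie in $\langle C\rangle$.
\end{thm}

\begin{proof}
By proposition \ref{prop:stack} and \eqref{eq:rigid}, the motives \eqref{eq:pieces} lie in $\D_C$. So does $M(C)\otimes M^c(\Bun^s_G)$, by \eqref{eq:abel}. Its summand $M^c(\Bun^s_G)$ is compact, and hence lies in $\langle C\rangle$. The second motive is dual to the first up to twist and shift. By lemma \ref{lemma:strata}, the third is an iterated extension of summands of the $M^c(\Bun^s_L)$.
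\end{proof}

\begin{ex}\label{ex:sl2}
For $G=SL_2$, the complex is $H^*(\bun^{ss}_G)\to(H^*(J)[u])^{\pm1}$, where $J$ is the Jacobian and $\deg u=2$. The image is generated by $u^2$, $uH^1(J)$ and the polarization $\theta$. So $H^1(K^\dt)$ is the sum of the spaces $H^k_{prim}(J)\,\theta^lu^m$ with $0\le l\le g-k$, $0\le m<k$ and $m\equiv k\pmod 2$. For $g=2$ only $H^2_{prim}(J)$ remains. This is $H^3_c$ of the complement of the Kummer surface in $\mathbb P^3$.
\end{ex}

\section{Weights and the Torelli Group}\label{weights}

From now on $\kappa=\C$. Since $K^p=0$ outside the range $0\le p\le r$, theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:bound}
The weights of $H^i(\Bun^s_G)$ lie in $[i,i+r]$. For any elements $\phi_0,\dots,\phi_r$ of the Torelli group, $(\phi_0-1)\cdots(\phi_r-1)$ acts by zero on $H^*(\Bun^s_G)$.
\end{cor}

For lower bounds, we compare $K^\dt$ with a smaller complex. We assume that $r\ge1$.

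\subsection{A complex of ideals}
Put $O=\Q[\fa]$ and $\Lambda=O^{W_\circ}$. By lemma \ref{lemma:levi}(ii), $\Lambda$ is a polynomial ring in $r$ variables and $O$ is free over it. For $L\supseteq L_\circ$, let $\Delta_L$ be the product of the equations of the mirrors containing $\fa_L$, and let $n_L$ be its degree. Up to a scalar, $\Delta_L$ is the Jacobian of a set of basic invariants of $W_\circ^L$ on $\fa$.

For $m\ge0$, define $J_m^\dt$ by \eqref{eq:K}, with $\Delta_L^mO\otimes\det^m$ in place of $B_L$ and with inclusions as restriction maps. This is a complex of finite graded free $\Lambda$-modules. The group $W_\circ^L$ fixes each chain which ends in $L$. So the component at such a chain of an element of $J_m^p$ lies in $\Delta_L^mO^{W_\circ^L}\otimes\det^m$. Put $Q_m=H^r(J^\dt_m)$. Since $\det^2=1$, we have $J_m^\dt\subset J_{m-2}^\dt$ for $m\ge2$, with equality in degree $r$.

\begin{lemma}\label{lemma:Q}
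For $m\ge2$, the surjection $Q_m\to Q_{m-2}$ is not injective. In particular, $Q_m\ne0$.
\end{lemma}

\begin{proof}
We first show that the cohomology of $J_m^\dt$ has finite length for all $m\ge0$. Localize the complex, before taking invariants, at a prime $\mathfrak p$ of $O$ other than the origin. The mirrors whose equations lie in $\mathfrak p$ are those which contain a certain flat $\fa_{L'}$ with $L'\ne G$. So the coefficients $\Phi(L)=\Delta_L^mO_{\mathfrak p}$ satisfy $\Phi(L)=\Phi(L\cap L')$.

Order the $L\ne G$ by reverse inclusion. The localized complex is, up to a shift, the cone of $\Phi(G)\to R\varprojlim\Phi$. The map $L\mapsto L\cap L'$ is left adjoint to the inclusion of the subposet $\{L\subseteq L'\}$, so pulling back along it preserves derived limits. This subposet has initial element $L'$. Hence $R\varprojlim\Phi=\Phi(L')=\Phi(G)$, and the localized complex is exact.

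The acyclicity lemma \cite[I.1.8]{PS} says that a complex of finite free modules of length $r$, over a ring of depth $r$, is a resolution if its cohomology has finite length. So $J_m^\dt$ is a free resolution of $Q_m$. Since $J^0_m=\Lambda\Delta_G^m$, the group $Tor_r^\Lambda(Q_m,\Q)$ is concentrated in polynomial degree $mn_G$.

This group is nonzero for $m\ge2$. To see this, write $\Delta_G^m=\Delta_L^m(\Delta_G/\Delta_L)^m$ for $L\ne G$. The second factor lies in $O^{W_\circ^L}$ and has degree $m(n_G-n_L)$. This exceeds $n_G-n_L$, which is the top degree of $O^{W_\circ^L}/\Lambda_+O^{W_\circ^L}$. So $\delta J_m^0\subset\Lambda_+J^1_m$, as required. The graded modules $Q_m$ and $Q_{m-2}$ thus have different $Tor_r$.
\end{proof}

Choose a symplectic basis $e_1,\dots,e_{2g}$ of $H^1(C,\Z)$ such that $e_1,\dots,e_g$ span a Lagrangian. Let $b_k(P)$ be the coefficient of $e_k$ in a characteristic class $P(\E)$. On the stack $\bun_A^0$, a linear form $\chi\in\fa^*$ has
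$$\chi(\E)=\chi+\sum_ke_k\,b_k(\chi),$$
and $H^*(\bun^0_A)=O\otimes(\bigwedge\fa^*)^{\otimes2g}$. Here $b_k(P)$ is the differential of $P\in O$, placed in the $k$th factor. For a basis $\chi_1,\dots,\chi_r$ of $\fa^*$, put
$$\Omega=\prod_{k=1}^gb_k(\chi_1)\cdots b_k(\chi_r).$$
The group $W_\circ$ acts on $\Omega$ by $\det^g$.

Twisting a fixed semistable $L_\circ$-bundle by $A$-bundles gives a map $\iota:\bun_A^0\to\bun^{ss}_{L_\circ}$. Characters of $G$ vanish on $\fa$, so $\iota^*$ factors through the quotient $B_{L_\circ}$. Define $\rho:B_{L_\circ}\to O\otimes\det^g$ by applying $\iota^*$, setting $b_k=0$ for $k>g$, and taking the coefficient of $\Omega$.

\begin{lemma}\label{lemma:rho}
$\rho$ induces a map of complexes $K^\dt\to J_g^\dt$ which is surjective in degree $r$.
\end{lemma}

\begin{proof}
Let $L\supseteq L_\circ$ and $P\in\Q[\ft]^{W_L}$. The fixed bundle comes topologically from a $T$-bundle of some degree $\lambda$. So
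$$\iota^*P(\E)=P|_\fa(\E)+[pt]\cdot(\partial_\lambda P)|_\fa(\E),$$
where $[pt]\in H^2(C)$. As $W_{L_\circ}$ fixes $P$ and acts trivially on $\fa$, we can replace $\lambda$ by its average, which is central in $G$. This shows that $\rho$ is $W_\circ$-equivariant, and that both polynomials on the right lie in $O^{W_\circ^L}$.

We have $e_ke_l=0$ for $k,l\le g$. So after setting $b_k=0$ for $k>g$, any $f\in O$ has $f(\E)=f+\sum_{k\le g}e_kb_k(f)$. The image of $B_L$ is therefore contained in the algebra generated by the $f$ and the $b_k(f)$ with $f\in O^{W_\circ^L}$. By the Jacobian formula, the part of this algebra of top exterior degree is $\Delta_L^gO^{W_\circ^L}\Omega$. This gives the map of complexes.

Each element of $\fa^*$ is the restriction of a rational character of $L_\circ$, so $\rho$ is surjective. All chains of length $r$ end in $L_\circ$, and the last assertion follows.
\end{proof}

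\begin{thm}\label{thm:sharp}
For every $G$, $d$ and $g\ge2$, there is an $i$ with $Gr^W_{i+r}H^i(\Bun^s_G)\ne0$. In particular, $H^i(\Bun^s_G)$ is pure of weight $i$ for all $i$ if and only if every semistable bundle of degree $d$ is stable.
\end{thm}

\begin{proof}
If $r=0$, take $i=0$. Otherwise $H^r(K^\dt)$ maps onto $Q_g\ne0$ by the last two lemmas, and theorem \ref{thm:main} applies. By lemma \ref{lemma:strata}, semistability and stability agree exactly when $G$ is the only admissible Levi subgroup, that is, when $r=0$.
\end{proof}

The next theorem extends the result of Cappell, Lee and Miller \cite{CLM} from $SL_2$ to all groups.

\begin{thm}\label{thm:torelli}
Suppose that $g\ge3$, that $G$ is not a torus, and that $d$ has trivial image in $\pi_1(G^{ad})$. Then the Torelli group acts nontrivially on $H^*(\Bun^s_G)$.
\end{thm}

\begin{proof}
The map $\Bun^s_G\to\Bun^s_{G^{ad}}$ is projective and surjective, and its target is a rational homology manifold. So it is injective on cohomology, and we can assume that $G$ is semisimple and $d=0$. Then $L_\circ=A=T$, and $\sigma(f)=f\Omega$ is a $W$-equivariant section of $\rho$.

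Fix $x\in C$. Let $\phi$ be in the Torelli group of $(C,x)$, with mapping torus $C_\phi$. The $e_k$ extend uniquely to classes on $C_\phi$ which vanish on the circle traced by $x$. Their triple products define the Johnson invariant of $\phi$ in $\bigwedge^3H_1(C,\Z)$, and every element occurs \cite{Jo}. Choose $\phi$ so that $e_1e_2e_3$ is the fundamental class and the other $e_ie_je_k$ with $i<j<k$ vanish.

Represent $\phi$ by a loop in the moduli space of pointed curves with level structure. We can move the loop into a dense Zariski open set over which the spaces below are locally trivial in the range of degrees we need. A space $V$ attached to $(C,x)$ then gives a total space $V_\phi$ over the circle, and a Wang sequence
$$H^j(V_\phi)\to H^j(V)\xrightarrow{\phi-1}H^j(V)\xrightarrow{\ \epsilon\ }H^{j+1}(V_\phi),$$
in which $\epsilon$ is linear over $H^*(V_\phi)$ up to sign. Put $B_{L,\phi}=H^*((\bun^{ss}_L)_\phi)$.

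Let $L$ have roots $\pm\alpha$, and let $f\in O$ be invariant under the reflection $s_\alpha$. We claim that
\begin{equation}\label{eq:claim}
\epsilon(\alpha^{g-2}f\Omega)\in\mathrm{im}(B_{L,\phi}\to B_{T,\phi}).
\end{equation}
Let $\pi$ now denote the family of curves over $(\bun^{ss}_L)_\phi$, with its section $x$. Let $P$ be the characteristic class attached to the invariant $\alpha^2$, and put
$$\xi=\pi_*(P^2)-6\,x^*P\cdot\pi_*P\in B_{L,\phi}.$$
Over $(\bun_T)_\phi$, we have $P=(\alpha+\eta)^2$. Here $\alpha$ stands for $x^*\alpha(\E)$, and $\eta$ is pulled back from the class of the normalized Poincar\'e bundle. The family of Jacobians over the loop is trivial as a bundle of real tori, so this class lives on $C_\phi\times J$. It vanishes on $C_\phi\times0$ and along the section, and hence $\eta=\sum_ke_kb_k(\alpha)$. It follows that $\pi_*\eta=0$ and $\eta^4=0$. The restriction of $\xi$ is therefore
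$$4\alpha\,\pi_*(\eta^3)=\pm24\,\epsilon\big(\alpha\,b_1(\alpha)b_2(\alpha)b_3(\alpha)\big).$$
Let $\chi_2,\dots,\chi_r$ be a basis of the $s_\alpha$-invariant linear forms. The class
$$f\,\prod_{k=4}^gb_k(\alpha^2)\,\prod_{k=1}^gb_k(\chi_2)\cdots b_k(\chi_r)\in B_L$$
lifts to $B_{L,\phi}$, because $\phi$ acts trivially on $B_L$. Since $b_k(\alpha^2)$ restricts to $2\alpha b_k(\alpha)$, the product of a lift with $\xi$ restricts to a nonzero multiple of $\epsilon(\alpha^{g-2}f\Omega)$. This proves \eqref{eq:claim}.

By lemma \ref{lemma:Q}, there is a $y\in J_{g-2}^{r-1}$ with $\delta y\notin\delta J_g^{r-1}$. Put $z=\sigma\delta y\in K^r$. Since $\rho z=\delta y$, the class of $z$ in $H^r(K^\dt)$ is nonzero. Let $K_\phi^\dt$ be the complex \eqref{eq:K} formed from the $B_{L,\phi}$. A chain of length $r-1$ ends in $T$ or in a Levi subgroup of semisimple rank one. By \eqref{eq:claim}, each component of $\epsilon\sigma y$ lifts to the corresponding $B_{L,\phi}$. Averaging the lifts over $W$ shows that $\epsilon z\in\delta K_\phi^{r-1}$.

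Let $X_x$ be the fibre of $X$ over $x$. By theorem \ref{thm:abel}, $H^*_N(X_x,X_x')=H^*_c(\Bun^s_G)$. As in the proof of theorem \ref{thm:main}, $K^\dt$ and $K^\dt_\phi$ are the $E_1$ terms of spectral sequences for this pair and for its total space over the circle. Their edge maps give a square
$$\begin{array}{ccc}
H^r(K^\dt)&\longrightarrow&H^*_N(X_x,X_x')\\
\downarrow\epsilon&&\downarrow\epsilon\\
H^r(K^\dt_\phi)&\longrightarrow&H^*_N((X_x,X'_x)_\phi)
\end{array}$$
which commutes up to sign. The upper map is injective, because the first spectral sequence degenerates at $E_2$ by purity. So $z$ gives a nonzero class in $H^*_c(\Bun^s_G)$ which is killed by $\epsilon$. By the Wang sequence, this class lies in the image of $\phi-1$. The theorem follows by Poincar\'e duality.
\end{proof}

The hypothesis $g\ge3$ cannot be dropped. In example \ref{ex:sl2} with $g=2$, each cohomology group has a single weight, so the Torelli group acts trivially.

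Two problems remain open. We do not have a closed formula for the ranks of the differentials of $K^\dt$, and hence none for the individual Betti numbers. We also do not know whether theorem \ref{thm:torelli} holds for every degree $d$ with $r\ge1$.

\end{document}
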